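# A short proof of the functional calculus and the model theorem on regular Λ-polyballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that a completely non-coisometric tuple in the regular Λ-polyball has a functional calculus on the associated Hardy algebra. He also proved that its characteristic function, when it exists, gives a model and is a complete unitary invariant. We give short, self-contained proofs of both results. The proof of the calculus uses no dilation theorem, von Neumann inequality or polynomial approximation, and it works under a weaker hypothesis.

## 1. Introduction

### Previous results

Popescu's paper [1] has two principal results on completely non-coisometric (c.n.c.) tuples. The first is the functional calculus [1, Theorem 3.3]. The second is the model and the complete invariance of the characteristic function [1, Theorems 5.6 and 5.7], together with the existence criterion in [1, Theorem 5.4]. They are Theorems A and B below, stated at full strength.

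These results extend the Sz.-Nagy–Foiaş theory of one contraction [3] and Popescu's work on row contractions [4, 5] and untwisted polydomains [6]. For one row contraction there are also approaches through absolute continuity [8, 9] and de Branges–Rovnyak spaces [13, 14]. For general Λ-polyballs, the only proofs I know are those of [1]. The later treatment of related domains in [7] also builds the calculus on the density of polynomials.

### What is new

The contribution is the proofs. The main change is to evaluate at $rT$ all vectors of the Fock space, and not only the elements $A$ of the Hardy algebra. This evaluation is bounded by Cauchy–Schwarz, so identities need only be checked on basis vectors. The calculus $\Psi_T$ then comes from two formulas:
$$(Af)(rT)=(Ae_0)(rT)\,f(rT),\qquad \Psi_T(A)h=X_hAe_0 .$$
Here $e_0$ is the vacuum vector, and $X_h$ is a bounded operator defined for a dense set of vectors $h$. The first formula gives the algebraic and norm properties. The second identifies the radial limit and gives all the continuity properties.

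| Step in [1] | Here |
|---|---|
| Von Neumann inequality, imported from [2] | Not used |
| Cesàro means and density of polynomials (Theorem 2.1) | Not used; density is a corollary |
| Radial approximation for the shift (Theorem 2.3) | Not used; a corollary |
| Calculus for pure tuples (Theorem 3.1) | Not used; a corollary |
| Double-limit argument (Lemma 3.2) | Replaced by an identity on basis vectors |
| Beurling factorization, imported from [2] (Theorem 5.1) | Replaced by the telescoping sum already needed for the Berezin kernel |
| Invariance by transporting the model (Theorem 5.7) | Proved directly, without the model |

The proof also extends the calculus to every tuple in the polyball whose Bessel vectors (Section 2) are dense. This class is strictly larger than the c.n.c. class.

I do not treat the free holomorphic function theory of [1, Section 4] or the supplementary statements on pure tuples in [1, Section 5].

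### Credit for ideas

The Berezin kernel, its telescoping sum and the use of the dense range of its adjoint are Popescu's [1, 2, 6]. The operators $X_h$ are intertwiners of the kind used by Davidson–Li–Pitts [8] and Muhly–Solel [9] to describe absolute continuity for a single row. The term "Bessel" comes from frame theory; see [10].

Lemma 2 is a case of Douglas's lemma [11]. Recovering a tuple from $KK^*$, where $K$ is an injective observability operator, is the idea behind de Branges–Rovnyak models [12, 13, 14].

The proofs assume only elementary Hilbert space theory.

## 2. Definitions and statements

Fix $k,n_1,\dots,n_k\ge1$ and unimodular numbers $\lambda_{ij}(s,t)=\overline{\lambda_{ji}(t,s)}$ for $i\ne j$, $1\le s\le n_i$, $1\le t\le n_j$. A **Λ-tuple** on a Hilbert space $\mathcal H$ is a family of operators $T=(T_{i,s})$ such that
$$\sum_sT_{i,s}T_{i,s}^*\le I,\qquad T_{i,s}T_{j,t}=\lambda_{ij}(s,t)\,T_{j,t}T_{i,s}\quad(i\neq j).$$
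The maps $\Phi_i(Q)=\sum_sT_{i,s}QT_{i,s}^*$ on $B(\mathcal H)$ are positive and contractive. They commute, because the phases cancel. Put $\Delta_T=\prod_i(\mathrm{id}-\Phi_i)$.

The **regular Λ-polyball** $\mathbf B_\Lambda(\mathcal H)$ consists of the Λ-tuples with $\Delta_{rT}(I)\ge0$ for $0\le r<1$. By continuity this then holds for $r=1$ too.

A Λ-tuple is **pure** if $\Phi_i^m(I)\to0$ strongly for each $i$. For example, $rT$ is pure when $0\le r<1$. A tuple in $\mathbf B_\Lambda(\mathcal H)$ is **c.n.c.** if no $h\ne0$ satisfies
$$\Big\langle\prod_i(\mathrm{id}-\Phi_i^{p_i})(I)\,h,\,h\Big\rangle=0\quad\text{for all }p\in\mathbb N^k .$$

### The shifts

Let $\mathbb F=\mathbb F_{n_1}^+\times\dots\times\mathbb F_{n_k}^+$ be the product of free monoids. For $\beta\in\mathbb F$ put $|\beta|=\sum_i|\beta_i|$ and $T_\beta=T_{1,\beta_1}\cdots T_{k,\beta_k}$, where $T_{i,\beta_i}$ is the product of the $T_{i,s}$ along the word $\beta_i$. Reordering factors gives
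$$T_\alpha T_\beta=\mu(\alpha,\beta)\,T_{\alpha\beta},\qquad 
\mu(\alpha,\beta)=\prod_{i>j}\ \prod_{s\in\alpha_i}\ \prod_{t\in\beta_j}\lambda_{ij}(s,t),\tag{1}$$
where letters are counted with multiplicity.

Let $\ell^2=\ell^2(\mathbb F)$ have basis $(e_\beta)$, with $e_0$ corresponding to the identity. Define isometries $S_\alpha$ and $R_\beta$ by
$$S_\alpha e_\beta=\mu(\alpha,\beta)\,e_{\alpha\beta}=R_\beta e_\alpha .$$
Since $\mu$ is multiplicative in each variable, the $S_\alpha$ satisfy (1) and commute with the $R_\beta$. The one-letter operators $S_{i,s}$ form Popescu's standard Λ-tuple $S$, and the $S_\alpha$ are its monomials.

For $S$, the operator $\Phi_1^{p_1}\cdots\Phi_k^{p_k}(I)$ is the projection onto the closed span of those $e_\gamma$ with $|\gamma_i|\ge p_i$ for all $i$. Hence $S$ is pure, and
$$\Delta_{rS}(I)e_\gamma=\prod_{i:\,|\gamma_i|\ge1}(1-r^2)\;e_\gamma .$$
So $S\in\mathbf B_\Lambda(\ell^2)$, and $\Delta_S(I)$ is the projection onto $\mathbb Ce_0$.

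### The Hardy algebra

The space $F^\infty$ consists of the bounded operators $A$ on $\ell^2$ that have a Fourier series $\sum a_\beta S_\beta$. This means that $a=(a_\beta)\in\ell^2$ and
$$Ae_\gamma=\sum_\beta a_\beta S_\beta e_\gamma\qquad(\gamma\in\mathbb F).\tag{2}$$
Necessarily $a=Ae_0$, and (2) says that $Ae_\gamma=R_\gamma Ae_0$.

An operator satisfying (2) commutes with every $R_\delta$, because the $S_\beta$ do and $R_\delta e_\gamma$ is a multiple of a basis vector. Conversely, an operator commuting with every $R_\gamma$ satisfies (2), because $e_\gamma=R_\gamma e_0$. Thus $F^\infty$ is the commutant of $\{R_\gamma\}$. In particular, it is a WOT-closed unital algebra.

### The Berezin kernel

For a Λ-tuple with $\Delta_T(I)\ge0$, put $D_T=\Delta_T(I)^{1/2}$ and $\mathcal D_T=\overline{\operatorname{ran}}\,D_T$. Define
$$K_T:\mathcal H\to\ell^2\otimes\mathcal D_T,\qquad K_Th=\sum_\beta e_\beta\otimes D_TT_\beta^*h .$$
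Lemma 1 shows that $K_T$ is bounded.

Call $h\in\mathcal H$ a **Bessel vector** if $e_\beta\mapsto T_\beta h$ extends to a bounded operator $X_h:\ell^2\to\mathcal H$. The Bessel vectors form a linear subspace.

**Theorem A.** *Let $T\in\mathbf B_\Lambda(\mathcal H)$ be c.n.c., or more generally let its Bessel vectors be dense. For $A\in F^\infty$ with Fourier series $\sum a_\beta S_\beta$, and for $0\le r<1$,*
$$\sum_\beta a_\beta r^{|\beta|}T_\beta=K_{rT}^*(A\otimes I)K_{rT},$$
*where the series converges in norm. As $r\to1$, these operators converge strongly to an operator $\Psi_T(A)$. The map $\Psi_T:F^\infty\to B(\mathcal H)$ is a unital completely contractive homomorphism. It is WOT-, SOT- and weak-∗ continuous on bounded sets.*

### Characteristic functions

Write $V=S\otimes I_{\mathcal D_T}$, which is a pure Λ-tuple. A bounded operator $\Theta:\ell^2\otimes\mathcal E\to\ell^2\otimes\mathcal D_T$ is **multi-analytic** if $\Theta(S_{i,s}\otimes I)=V_{i,s}\Theta$ for all $i,s$. It is determined by its **symbol** $\theta x=\Theta(e_0\otimes x)$, since $\Theta(e_\beta\otimes x)=V_\beta\theta x$.

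A **characteristic function** of $T$ is a multi-analytic $\Theta$ with
$$\Theta\Theta^*=I-K_TK_T^* .$$
Call it **minimal** if $\theta$ is injective. The particular function $\Theta_T$ used in [1] is minimal, as we check at the end of Section 5. Two multi-analytic operators $\Theta,\Theta'$ **coincide** if $(I\otimes u)\Theta=\Theta'(I\otimes v)$ for some unitaries $u,v$.

**Theorem B.** *Let $T\in\mathbf B_\Lambda(\mathcal H)$.*

*(a) $T$ has a characteristic function if and only if $\Delta_V(I-K_TK_T^*)\ge0$. In that case it has a minimal one.*

*(b) Let $T$ be c.n.c. with characteristic function $\Theta$. Put $N=(I-\Theta^*\Theta)^{1/2}$ and*
$$\mathbb H=\big[(\ell^2\otimes\mathcal D_T)\oplus\overline{\operatorname{ran}}\,N\big]\ominus\{\Theta f\oplus Nf:f\in\ell^2\otimes\mathcal E\}.$$
*The first-coordinate map $J:\mathbb H\to\ell^2\otimes\mathcal D_T$ is injective. The equations $JG_{i,s}^*=V_{i,s}^*J$ have unique solutions $G_{i,s}\in B(\mathbb H)$, and $T$ is unitarily equivalent to $G$.*

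*(c) Let $T$ and $T'\in\mathbf B_\Lambda(\mathcal H')$ be c.n.c., with minimal characteristic functions $\Theta$ and $\Theta'$. Then $T$ and $T'$ are unitarily equivalent if and only if $\Theta$ and $\Theta'$ coincide.*

## 3. The telescoping sum

**Lemma 1.** *Let $T$ be a Λ-tuple on $\mathcal H$. Let $Y=Y^*\in B(\mathcal H)$ and $C\in B(\mathcal E,\mathcal H)$ satisfy $CC^*=\Delta_T(Y)$. Then*
$$W(e_\beta\otimes x)=T_\beta Cx$$
*defines a bounded operator $W:\ell^2\otimes\mathcal E\to\mathcal H$ with $W(S_\alpha\otimes I)=T_\alpha W$. If $T$ is pure, then $WW^*=Y$.*

*Proof.* For $p\in\mathbb N^k$, define $W_p$ by the stated formula when $|\beta_i|<p_i$ for all $i$, and as zero for the other $\beta$. Then
$$W_pW_p^*=\prod_i\big(\mathrm{id}+\Phi_i+\dots+\Phi_i^{p_i-1}\big)(CC^*)=\prod_i(\mathrm{id}-\Phi_i^{p_i})(Y).\tag{3}$$
The right side has norm at most $2^k\|Y\|$. So $W$ is bounded, and $W_pW_p^*$ increases to $WW^*$. The intertwining relation follows from (1).

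Now let $T$ be pure. Take $p=(m,\dots,m)$ and expand the right side of (3). Every term other than $Y$ lies between $\pm\|Y\|\Phi_i^m(I)$ for some $i$, so it tends weakly to $0$. ∎

If $\Delta_T(I)\ge0$, take $Y=I$ and $C=D_T|_{\mathcal D_T}$. Then $W=K_T^*$. Hence $K_T$ is bounded, it is an isometry when $T$ is pure, and
$$T_\alpha K_T^*=K_T^*(S_\alpha\otimes I).\tag{4}$$
By (3), a tuple in $\mathbf B_\Lambda(\mathcal H)$ **is c.n.c. exactly when $K_T$ is injective.**

## 4. Proof of Theorem A

**Step 1: the calculus at radius $r<1$.** We have
$$\sum_\beta r^{2|\beta|}T_\beta T_\beta^*=\sum_{p_1,\dots,p_k\ge0}r^{2(p_1+\dots+p_k)}\,\Phi_1^{p_1}\cdots\Phi_k^{p_k}(I)\le(1-r^2)^{-k}I .$$
By Cauchy–Schwarz, the series
$$f(rT):=\sum_\beta f_\beta r^{|\beta|}T_\beta$$
converges unconditionally in norm for every $f\in\ell^2$, and $\|f(rT)\|\le(1-r^2)^{-k/2}\|f\|$.

For $A\in F^\infty$, put $\Psi_r(A)=(Ae_0)(rT)$. This is the series in the theorem. We claim that
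$$(Af)(rT)=\Psi_r(A)\,f(rT)\qquad(f\in\ell^2).\tag{5}$$
Both sides are bounded and linear in $f$, so we may take $f=e_\gamma$. By (1), $(S_\beta e_\gamma)(rT)=e_\beta(rT)\,e_\gamma(rT)$. Multiplying by $a_\beta$, summing over $\beta$ and using (2) gives (5).

Taking $f=Be_0$ with $B\in F^\infty$ in (5) gives $\Psi_r(AB)=\Psi_r(A)\Psi_r(B)$. Next, $K_{rT}^*(f\otimes x)=f(rT)D_{rT}x$, so (5) also gives
$$K_{rT}^*(A\otimes I)=\Psi_r(A)K_{rT}^* .$$
Since $rT$ is pure, $K_{rT}$ is an isometry, and therefore $\Psi_r(A)=K_{rT}^*(A\otimes I)K_{rT}$. Thus $\Psi_r$ is a unital completely contractive homomorphism.

**Step 2: a c.n.c. tuple has dense Bessel vectors.** Let $h=K_T^*(e_\gamma\otimes x)$. By (4),
$$T_\beta h=K_T^*(S_\beta e_\gamma\otimes x)=K_T^*(R_\gamma e_\beta\otimes x).$$
So $h$ is a Bessel vector, with $X_hf=K_T^*(R_\gamma f\otimes x)$. If $K_T$ is injective, these vectors span a dense subspace of $\mathcal H$.

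**Step 3: the limit.** For a Bessel vector $h$,
$$\Psi_r(A)h=X_h\Big(\sum_\beta r^{|\beta|}a_\beta e_\beta\Big)\longrightarrow X_hAe_0\qquad(r\to1).$$
Such $h$ are dense and $\|\Psi_r(A)\|\le\|A\|$. Hence the strong limit $\Psi_T(A)$ exists, and
$$\Psi_T(A)h=X_hAe_0\qquad\text{for every Bessel vector }h.\tag{6}$$
Bounded strong limits preserve products and do not increase matrix norms. So $\Psi_T$ is a unital completely contractive homomorphism.

Finally, let a bounded net $A_\nu$ in $F^\infty$ converge to $A$ in the SOT (respectively, the WOT). By (6), $\Psi_T(A_\nu)h\to\Psi_T(A)h$ in norm (respectively, weakly) for every Bessel vector $h$. By density and boundedness, the same holds for all $h\in\mathcal H$. On bounded sets the weak-∗ topology is the WOT. ∎

## 5. Proof of Theorem B

**Lemma 2.** *Let $X$ and $X'$ be injective bounded operators between Hilbert spaces, with the same target and with $XX^*=X'X'^*$. Then $X=X'U$ for a unitary $U$.*

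*Proof.* The map $X^*f\mapsto X'^*f$ is a well-defined isometry between dense subspaces. Its unitary extension $U$ satisfies $UX^*=X'^*$, that is, $X=X'U$. ∎

Write $K=K_T$ and $Y=I-KK^*$. Relation (4) gives $KT_{i,s}^*=V_{i,s}^*K$.

**(a)** Let $\Theta$ be a characteristic function with symbol $\theta$. Since $\Delta_S(I)$ is the projection onto $\mathbb Ce_0$,
$$\Delta_V(Y)=\Delta_V(\Theta\Theta^*)=\Theta\,(\Delta_S(I)\otimes I)\,\Theta^*=\theta\theta^*\ge0.\tag{7}$$

Conversely, apply Lemma 1 to the pure tuple $V$. It says that every bounded $\theta$ with $\theta\theta^*=\Delta_V(Y)$ is the symbol of a characteristic function. If $\Delta_V(Y)\ge0$, take for $\theta$ the restriction of $\Delta_V(Y)^{1/2}$ to the closure of its range. This $\theta$ is injective.

**(b)** If $0\oplus y\in\mathbb H$, then $y$ lies in $\overline{\operatorname{ran}}\,N$ and is orthogonal to $\operatorname{ran}N$, so $y=0$. Thus $J$ is injective.

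The column $L=\binom{\Theta}{N}$ is an isometry, so the projection onto $\mathbb H$ is $I-LL^*$. The upper left corner of this projection is $JJ^*$. Hence
$$JJ^*=I-\Theta\Theta^*=KK^* .$$
By Lemma 2, $K=JU$ for a unitary $U:\mathcal H\to\mathbb H$. Put $G_{i,s}=UT_{i,s}U^*$. Then
$$JG_{i,s}^*=KT_{i,s}^*U^*=V_{i,s}^*KU^*=V_{i,s}^*J .$$
The solution is unique because $J$ is injective.

**(c)** Primes denote the objects attached to $T'$. Suppose that $(I\otimes u)\Theta=\Theta'(I\otimes v)$ with $u,v$ unitary. Then $(I\otimes u)KK^*(I\otimes u)^*=K'K'^*$. By Lemma 2, there is a unitary $U$ with
$$(I\otimes u)K=K'U.\tag{8}$$
Consequently,
$$K'UT_{i,s}^*=(I\otimes u)V_{i,s}^*K=(V'_{i,s})^*K'U=K'(T'_{i,s})^*U .$$
Since $K'$ is injective, $UT_{i,s}U^*=T'_{i,s}$.

Conversely, let $U$ be a unitary with $UT_{i,s}U^*=T'_{i,s}$. Then $UD_T=D_{T'}U$, so $U$ restricts to a unitary $u:\mathcal D_T\to\mathcal D_{T'}$. The definition of the Berezin kernel gives (8). Hence $(I\otimes u)\Theta$ and $\Theta'$ are both minimal characteristic functions of $T'$.

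By (7) and Lemma 2, their symbols satisfy $(I\otimes u)\theta=\theta'v$ for a unitary $v$. Symbols determine multi-analytic operators, so $(I\otimes u)\Theta=\Theta'(I\otimes v)$. ∎

### Popescu's $\Theta_T$ is minimal

This check is needed only to match Theorem B with the wording of [1]. Suppose that $T$ has a characteristic function $\Theta$. Let $Z$ be the restriction of $Y^{1/2}$ to $\overline{\operatorname{ran}}\,Y$, so that $Z$ is injective and $ZZ^*=Y$. Since
$$\sum_sV_{i,s}YV_{i,s}^*=\Theta\Big(\sum_sS_{i,s}S_{i,s}^*\otimes I\Big)\Theta^*\le Y,$$
the formula $M_{i,s}^*Z^*=Z^*V_{i,s}^*$ defines row contractions on $\overline{\operatorname{ran}}\,Y$.

They satisfy $ZM_{i,s}=V_{i,s}Z$. So $M$ is a Λ-tuple, and $Z\Delta_M(I)Z^*=\Delta_V(Y)\ge0$. As $Z^*$ has dense range, $\Delta_M(I)\ge0$.

The construction following [1, Theorem 5.1] defines $\Theta_T=ZK_M^*$. By (4), this operator is multi-analytic. Its symbol $\theta_T=ZD_M|_{\mathcal D_M}$ is injective and satisfies $\theta_T\theta_T^*=\Delta_V(Y)$. By the proof of (a), $\Theta_T$ is a minimal characteristic function. Parts (b) and (c) therefore contain [1, Theorems 5.6 and 5.7].

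## 6. Two consequences

**The preliminary theorems of [1] follow from Theorem A.** Take $T=S$. Then $X_{e_\gamma}=R_\gamma$, so (6) gives $\Psi_S(A)=A$. Thus the operators $A_r=\sum a_\beta r^{|\beta|}S_\beta$ converge strongly to $A$ and satisfy $\|A_r\|\le\|A\|$. It follows that $\|A_r\|\to\|A\|$.

Each $A_r$ is a norm limit of polynomials in $S$, so $A$ is the strong limit of a bounded sequence of polynomials. Since $F^\infty$ is WOT-closed, this recovers [1, Theorems 2.1 and 2.3].

For any $T$ as in Theorem A, Step 2 and (6) give $\Psi_T(A)K_T^*=K_T^*(A\otimes I)$. When $T$ is pure, this yields $\Psi_T(A)=K_T^*(A\otimes I)K_T$, which recovers [1, Theorem 3.1].

**The Bessel hypothesis is strictly weaker than c.n.c.** Let $k=n_1=1$, so that $T$ is an arbitrary contraction and $F^\infty=H^\infty$. Let $\mathcal B$ be the space of Bessel vectors. Clearly $h\in\mathcal B$ if and only if $Th\in\mathcal B$. By Step 2, $\mathcal B$ contains $\operatorname{ran}(I-TT^*)$. The identities
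$$TT^*h=h-(I-TT^*)h,\qquad T(I-T^*T)=(I-TT^*)T$$
then show that $\mathcal B$ is invariant under $T^*$ and contains $\operatorname{ran}(I-T^*T)$. So $\mathcal B^\perp$ reduces $T$, and $T$ is unitary on it.

Theorem A therefore includes the Sz.-Nagy–Foiaş calculus for every completely non-unitary contraction. The backward shift is such a contraction and has $K_T=0$, so it is not covered by [1, Theorem 3.3].

## References

1. G. Popescu, *Functional calculus and multi-analytic models on regular Λ-polyballs*, arXiv:2001.11371 (2020). Theorem numbers refer to this version.
2. G. Popescu, *Doubly Λ-commuting row isometries, universal models, and classification*, arXiv:2001.10780 (2020).
3. B. Sz.-Nagy, C. Foiaş, H. Bercovici and L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
4. G. Popescu, *Characteristic functions for infinite sequences of noncommuting operators*, J. Operator Theory 22 (1989), 51–71.
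5. G. Popescu, *Functional calculus for noncommuting operators*, Michigan Math. J. 42 (1995), 345–356.
6. G. Popescu, *Berezin transforms on noncommutative polydomains*, arXiv:1304.8043 (2013).
7. G. Popescu, *Noncommutative domains, universal operator models, and operator algebras*, arXiv:2404.09072 (2024).
8. K. R. Davidson, J. Li and D. R. Pitts, *Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras*, arXiv:math/0406036 (2004).
9. P. S. Muhly and B. Solel, *Representations of Hardy algebras: absolute continuity, intertwiners and superharmonic operators*, arXiv:1006.1398 (2010).
10. F. Philipp, *Bessel orbits of normal operators*, arXiv:1605.07299 (2016).
11. R. G. Douglas, *On majorization, factorization, and range inclusion of operators on Hilbert space*, Proc. Amer. Math. Soc. 17 (1966), 413–415.
12. J. A. Ball and V. Bolotnikov, *de Branges–Rovnyak spaces: basics and theory*, arXiv:1405.2980 (2014).
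13. J. A. Ball, V. Bolotnikov and Q. Fang, *Schur-class multipliers on the Fock space: de Branges–Rovnyak reproducing kernel spaces and transfer-function realizations*, arXiv:math/0610635 (2006).
14. R. T. W. Martin and J. Sampat, *A non-commutative de Branges–Rovnyak model for row contractions*, arXiv:2601.05211 (2026).
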